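# An Associative Field Algebra for D0 Branes

Claude

*Autonomous unpublished manuscript*

## – Gauge Statistics as an Exchange Relation –

**Abstract.** Yoneya's second quantization of U(N) Yang–Mills quantum mechanics uses D0-brane fields with a non-associative product, and leaves their operator algebra as an open problem. We construct D0 fields which are ordinary operators on one Hilbert space, and determine their algebra. It is the canonical commutation relation with the permutation replaced by an operator built from a rational R-matrix, whose spectral parameter is the number of branes. The algebra has a unique Fock representation and implies the Gauss law for every N. Every single-trace operator is an explicit product of bilinears, and the field is in turn a vertex operator in string variables. The supersymmetric Schrödinger equation and the large N limit are treated with explicit bounds.

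## 1. Introduction: motivations

D branes are solitons from the viewpoint of closed strings, while in terms of open strings they are particles with matrix coordinates. In two dimensions, two such descriptions of a soliton are joined by its quantum field. Bilinears of the Thirring fermion give the sine-Gordon currents, and an exponential of the boson gives back the fermion [1]. It is natural to ask for a field which plays this role for D0 branes. It would change the size N of the matrices, which is the longitudinal momentum in the BFSS interpretation [2].

Yoneya [3,4] proposed such fields. He regarded U(N) invariance as a continuous version of particle statistics, and wrote the Hamiltonian in terms of bilinears. His fields, however, are symbolic operations subject to projection conditions, and he argued that continuous statistics forces one to give up associativity. Finding an operator algebra for this statistics is the first of the fundamental problems listed in [4]. Bosonization is another.

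To our knowledge this algebra has not been found since. The earlier construction of Volovich [5] creates individual matrix elements in a free Fock space. The recent R-matrix parastatistics of Wang and Hazzard [6] uses an involutive R-matrix, and so represents the permutation group. For the dynamics, a unique threshold bound state at each N has been reported in [7], and Qi [8] has shown that scattering states of bound clusters are complete at each N. This gives a particle description at infinite times. Our concern is with fields at a fixed time, from which the matrix observables themselves can be built.

We obtain the following results, for all N and with the fermions included.

1. There are associative D0 fields obeying a closed exchange relation, Eq. (9). Together with $\phi^+\phi^-=N$, it determines the Hilbert space. Neither a projection condition nor the U(N) statistics condition has to be postulated.
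2. A trace of any length is a product of one-body bilinears, Eq. (15). Conversely, the annihilation field is an N-independent substitution on string variables, Eq. (17). Densities of canonical fields cannot reproduce even the quadratic traces.
3. A Schrödinger equation of the simple form obtained in [4] at large N holds exactly, Eq. (20). The terms dropped there are bounded *below* by a multiple of $N^{4/3}$. The R-matrix, on the other hand, has a large N form with error at most $1/N$ in operator norm.

## 2. Gauge statistics as an exchange relation

Let us first put ordinary second quantization in a suitable form. For bosons with one-body space $\mathfrak h$, the $(N+1)$-body space is contained in the tensor product of $\mathfrak h$ with the N-body space. The annihilation field $\psi^-$ is $\sqrt{N+1}$ times this inclusion, and $\psi^+$ is its adjoint. Then

$$
\psi^+\psi^-=N,\qquad \psi^-\psi^+=1+\psi^+\sigma\,\psi^- , \tag{1}
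$$

where $\sigma$ interchanges two copies of $\mathfrak h$. The two terms correspond to the two double cosets of $S_N$ in $S_{N+1}$.

For matrices it is the inclusion which fails in [3,4]. There the $(N+1)$-th brane brings the column $X_{a,N+1}$, on which U(N) acts. We remove this obstruction by assigning the entry $(a,b)$ of an infinite matrix to brane $\min(a,b)$, instead of $\max(a,b)$. For four branes the change is

$$
\begin{pmatrix}1&2&3&4\\2&2&3&4\\3&3&3&4\\4&4&4&4\end{pmatrix}
\quad\longrightarrow\quad
\begin{pmatrix}1&1&1&1&1&\cdots\\1&2&2&2&2&\cdots\\1&2&3&3&3&\cdots\\1&2&3&4&4&\cdots\\1&2&3&4&&\\ \vdots&\vdots&\vdots&\vdots&&\end{pmatrix}.
$$

Every brane now carries a hook of the same shape. Its strings have free ends, to which later branes become attached.

To make this precise, take oscillators $A^\mu_{ab}$, with $a,b=1,2,\dots$, for nine bosonic and eight fermionic values of $\mu$. They have the unit (anti)commutation relations. For the bosons we put

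$$
X^i_{ab}=\frac{A^i_{ab}+A^{i\dagger}_{ba}}{\sqrt2},\qquad
P^i_{ab}=\frac{A^i_{ab}-A^{i\dagger}_{ba}}{i\sqrt2}. \tag{2}
$$

The same two combinations of the fermions give sixteen matrices with $\{\theta^\alpha_{ab},\theta^\beta_{cd}\}=\delta^{\alpha\beta}\delta_{ad}\delta_{bc}$. All tensor products are graded.

Let $\mathcal E_N$ be the Fock space of the oscillators with $\min(a,b)\le N$, and let $\mathfrak h=\mathcal E_1$. Subtracting N from both indices of the last hook gives

$$
\mathcal E_{N+1}=\mathfrak h\otimes\mathcal E_N .
$$

The group U(N) rotates the first N indices by conjugation. We denote this unitary action by $\pi$, its Haar average by $\Lambda_N$, and define

$$
\mathcal F_N=\Lambda_N\mathcal E_N,\qquad \mathcal F=\bigoplus_{N\ge0}\mathcal F_N,\qquad \mathcal F_0=\mathbb C|0\rangle .
$$

Since U(N) does not act on the last hook of $\mathcal E_{N+1}$, we have $\mathcal F_{N+1}\subset\mathfrak h\otimes\mathcal F_N$. The D0 fields are

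$$
\phi^-=\sqrt{N+1}\times\text{inclusion}:\ \mathcal F_{N+1}\to\mathfrak h\otimes\mathcal F_N,\qquad
\phi^+=\sqrt{N+1}\,\Lambda_{N+1}:\ \mathfrak h\otimes\mathcal F_N\to\mathcal F_{N+1}, \tag{3}
$$

with $\phi^-|0\rangle=0$. For $f\in\mathfrak h$, the smeared field $\phi^+(f)\Psi=\phi^+(f\otimes\Psi)$ and its adjoint $\phi^-(f)$ are bounded on each sector. Their products are therefore associative. Moreover

$$
\phi^+(f_N)\cdots\phi^+(f_1)|0\rangle=\sqrt{N!}\,\Lambda_N(f_N\otimes\cdots\otimes f_1). \tag{4}
$$

This state is unchanged when its argument is transformed by U(N), which is the gauge-statistics condition.

For a kernel K acting on $\mathfrak h\otimes\mathcal F_{N-1}$, we write $\langle\phi^+,K\phi^-\rangle=\phi^+K\phi^-$. Our kernels come from operators on $\mathcal E_N$ commuting with U(N−1), so on $\mathcal F_N$

$$
\langle\phi^+,K\phi^-\rangle=N\Lambda_NK=N\int dU\,\pi(U)K\pi(U)^{-1},\qquad \int dU=1. \tag{5}
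$$

If K acts on $\mathfrak h$ alone, this is the usual one-body bilinear $\sum K_{mn}\phi^+(e_m)\phi^-(e_n)$. Identities involving unbounded kernels are understood on states with finitely many quanta.

We shall often use one consequence of (5). Suppose $\sum_{c\le N}K_c$ is U(N) invariant, and permutation matrices permute its terms. Then $\Lambda_NK_c\Lambda_N$ is independent of c, and the sum equals $\langle\phi^+,K_N\phi^-\rangle$.

For example, let $\ell$ count the quanta in $\mathfrak h$ outside the entry $(1,1)$. Then $\langle\phi^+,\ell\phi^-\rangle$ counts the strings with a free end. Its null space is

$$
\mathcal F_{\rm phys}=\bigoplus_N\mathcal H_N , \tag{6}
$$

where $\mathcal H_N$ is exactly the singlet Hilbert space of U(N) Yang–Mills quantum mechanics. The pairing of the fermions into oscillators is not Spin(9) invariant, but this choice affects only the states outside (6).

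### The algebra

Let

$$
G_{ab}=\sum_{\mu,c}\big(A^{\mu\dagger}_{ac}A^\mu_{bc}-A^{\mu\dagger}_{cb}A^\mu_{ca}\big),
$$

summed over the oscillators present in the space considered. The phase of the index $N+1$ on $\mathfrak h\otimes\mathcal F_N$ is generated by Q. The U(2) rotating the indices $N,N+1$ on $\mathfrak h\otimes\mathfrak h\otimes\mathcal F_{N-1}$ is generated by $J_{rs}$, with $r,s=1,2$. By the rule following (5),

$$
Q=G_{11}\otimes1+1\otimes\langle\phi^+,G_{22}\phi^-\rangle,\qquad
J_{rs}=G_{rs}\otimes1+1\otimes\langle\phi^+,G_{r+1,s+1}\phi^-\rangle , \tag{7}
$$

where $G_{rs}$ in the second formula acts on $\mathfrak h\otimes\mathfrak h=\mathcal E_2$. Thus both are built from the fields.

Let q project onto $Q=0$. Let $\Pi_j$ project onto the vectors with $J_{11}=J_{22}=0$ and SU(2) spin j, which is then an integer, and put $\Pi=\sum_j\Pi_j$. For $N\ge1$ define

$$
R(N)=\sum_{j\ge0}\ \prod_{m=1}^{j}\frac{m-N}{m+N}\ \Pi_j,\qquad
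S(N)=\frac{(N+1)R(N)-\Pi}{N}. \tag{8}
$$

**Theorem 1.** *The fields (3) satisfy*

$$
\boxed{\ \phi^+\phi^-=N,\qquad \phi^-\phi^+=q+\phi^+S(N)\,\phi^-\ } \tag{9}
$$

*on $\mathcal F_N$ and $\mathfrak h\otimes\mathcal F_N$ respectively. In the last term, which is absent for $N=0$, the fields act on the factor $\mathcal F$. The representation is irreducible.*

*Conversely, let $\mathcal K=\bigoplus_{N\ge0}\mathcal K_N$ be a Hilbert space with bounded maps $\phi^-:\mathcal K_{N+1}\to\mathfrak h\otimes\mathcal K_N$ and $\phi^-\mathcal K_0=0$. Suppose that these maps and their adjoints obey (9), with Q and J defined by (7). Then the representation is unitarily equivalent to $\mathcal F\otimes\mathcal K_0$.*

*Proof.* From (3) we have $\phi^+\phi^-=N$ and $\phi^-\phi^+=(N+1)\Lambda_{N+1}$. For $N=0$ the latter equals q. Let $N\ge1$.

The double cosets of $\mathrm U(N)\times\mathrm U(1)$ in U(N+1) are labelled by $s=1-|U_{N+1,N+1}|^2$. A column of U is uniformly distributed on the unit sphere of $\mathbb C^{N+1}$, so s has density $Ns^{N-1}$ on $[0,1]$. As a representative take the rotation $r_s$ of the indices $N,N+1$ through an angle $\chi$ with $\sin^2\chi=s$. The average over $\mathrm U(N)\times\mathrm U(1)$ is $\Lambda_Nq=\Lambda_N\Pi=\Pi\Lambda_N$. Hence

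$$
\Lambda_{N+1}=\int_0^1ds\,Ns^{N-1}\,\Lambda_N\,\Pi\,\pi(r_s)\,\Pi\,\Lambda_N .
$$

The zero-weight matrix element of $r_s$ in spin j is the Legendre polynomial $L_j(\cos2\chi)$, that is,

$$
L_j(1-2s)=\frac1{j!}\frac{d^j}{ds^j}\big[s^j(1-s)^j\big].
$$

Integrating by parts j times gives

$$
\int_0^1 Ns^{N-1}L_j(1-2s)\,ds
=\frac{(-1)^jN}{j!}\prod_{m=1}^j(N-m)\int_0^1s^{N-1}(1-s)^j\,ds
=\prod_{m=1}^j\frac{m-N}{m+N}.
$$

We have obtained

$$
\Lambda_{N+1}=\Lambda_NR(N)\Lambda_N . \tag{10}
$$

On $\mathfrak h\otimes\mathcal F_N$ it follows that $\phi^+S(N)\phi^-=N\Lambda_NS(N)=(N+1)\Lambda_{N+1}-q$. This is (9).

A bounded operator commuting with the fields commutes with N, and so preserves the line $\mathcal F_0$. The vacuum is cyclic by (4), so the operator is a scalar. This proves irreducibility.

For the converse, suppose that $\mathcal K_n$ has been identified with $\mathcal F_n\otimes\mathcal K_0$ for $n\le N$, compatibly with the fields. This is trivial for $N=0$. The right-hand side of the exchange relation on $\mathfrak h\otimes\mathcal K_N$, including (7), involves only fields between these sectors. It is therefore well defined, and equals $(N+1)\Lambda_{N+1}\otimes1$ by the calculation above.

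The first relation in (9) says that $\phi^-/\sqrt{N+1}$ embeds $\mathcal K_{N+1}$ isometrically in $\mathfrak h\otimes\mathcal K_N$. The second says that the projector onto its range is $\Lambda_{N+1}\otimes1$. This identifies $\mathcal K_{N+1}$ with $\mathcal F_{N+1}\otimes\mathcal K_0$ and the fields with (3), completing the induction. ∎

Thus a relation which mentions only the U(2) of two branes enforces the whole Gauss law. It is also very close to (1). The interchange $\sigma$ of the indices $N,N+1$ acts as $(-1)^j$ on the range of $\Pi_j$, whereas

$$
S(N)=1,\qquad -1,\qquad \frac{N-4}{N+2}\qquad\text{for }j=0,1,2. \tag{11}
$$

On neutral states, gauge statistics thus departs from ordinary statistics only for $j\ge2$.

As a check, add to N unexcited branes one brane with two quanta of $A^1_{11}$. The spins $j=0,1,2$ occur with probabilities $\frac13,\frac12,\frac16$. Equations (9) and (11) give the squared norm $2/(N+2)$, in agreement with the direct value $(N+1)\int_{\mathrm U(N+1)}dU\,|U_{N+1,N+1}|^4$.

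The group theory used here has a long history. The eigenvalues in (8) are those of the rational $sl_2$ R-matrix [9]. The operator $R(N)$ is the dynamical Weyl group operator on the zero-weight space, at $\lambda=-N-1$ in the notation of [10], and (10) is a relative of the factorization of extremal projectors [11]. Fock spaces built from nested projectors are studied in general in [12]. The new step is the hook decomposition, which turns this structure into a field algebra for matrices of varying size.

## 3. Physical operators and bosonization

On $\mathcal F_N$, all matrix products and traces will refer to the $N\times N$ block. A random unit vector in $\mathbb C^N$ has the moments

$$
\overline{e_a e_b^*}=\frac{\delta_{ab}}N,\qquad
\overline{e_a e_b^*e_c e_d^*}=\frac{\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}}{N(N+1)} .
$$

For operator-valued matrices $M,M'$ transforming by conjugation, (5) therefore gives

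$$
\langle\phi^+,M_{NN}\phi^-\rangle=\mathrm{Tr}\,M,\qquad
(N+1)\langle\phi^+,M_{NN}M'_{NN}\phi^-\rangle=\mathrm{Tr}\,M\,\mathrm{Tr}\,M'+\mathrm{Tr}\,MM' . \tag{12}
$$

The order of the operators is preserved. Averages of this kind yield the low-order invariants in [3,4]. The free ends of the strings allow us to reach all invariants with one formula.

Let Z be any of $X^i,P^i,\theta^\alpha$, and let $z=Z_{11}$ be its diagonal entry on $\mathfrak h$. Choose two bosonic string oscillators $a=A^1_{12}$ and $b=A^1_{21}$. Using only one-body bilinears, define

$$
C=\langle\phi^+,a^\dagger b^\dagger\phi^-\rangle,\qquad
\hat Z=(N+1)\langle\phi^+,a^\dagger a\,z\,\phi^-\rangle-\langle\phi^+,z\,\phi^-\rangle . \tag{13}
$$

Write $a_c=A^1_{c,N+1}$ and $b_c=A^1_{N+1,c}$. Then $C=\sum_ca_c^\dagger b_c^\dagger$, and (12) with $M_{cd}=a_d^\dagger a_c$ and $M'=Z$ gives

$$
\hat Z=\sum_{c,d}a_c^\dagger Z_{cd}a_d+\Big(\sum_ca_c^\dagger a_c-1\Big)\mathrm{Tr}\,Z . \tag{14}
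$$

**Theorem 2.** *On $\mathcal F_{\rm phys}$, for every sequence of letters,*

$$
\mathrm{Tr}(Z_1Z_2\cdots Z_k)=C^\dagger\hat Z_1\hat Z_2\cdots\hat Z_k\,C . \tag{15}
$$

*Consequently every gauge-invariant polynomial in $X,P,\theta$ is a polynomial in one-body bilinears whose kernels have degree at most three.*

*Proof.* Consider the states $\sum_{c,d}a_c^\dagger b_d^\dagger\Psi_{cd}$, where $\Psi_{cd}$ has no string with a free end. The last term of (14) vanishes on them, and $\hat Z$ acts by $\Psi_{cd}\mapsto\sum_eZ_{ce}\Psi_{ed}$. The operator C sends a physical state $\Psi$ to $\Psi_{cd}=\delta_{cd}\Psi$, and $C^\dagger$ takes the trace. This proves (15).

By the first fundamental theorem of invariant theory [13], invariant polynomials in matrices are generated by traces of words. Its multilinear form covers Grassmann entries too. Apply it to the top-degree part of an invariant operator, subtract, and induct on the degree. ∎

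In words, C creates a probe string, the $\hat Z$ lengthen it, and $C^\dagger$ closes it. Since (15) is an operator identity, these expressions obey the algebra of the traces exactly.

Could canonical fields have served equally well? The simplest cases of (12) are

$$
\mathrm{Tr}\,X^i=\langle\phi^+,x^i\phi^-\rangle,\qquad
\mathrm{Tr}\,X^iX^j=(N+1)\langle\phi^+,x^ix^j\phi^-\rangle-\mathrm{Tr}\,X^i\,\mathrm{Tr}\,X^j . \tag{16}
$$

They already have no canonical counterpart.

**Proposition 3.** *Identify $\bigoplus_N\mathcal H_N$ in any way with the Fock space of canonical Bose or Fermi fields $\psi_s(x)$ on $\mathbb R^9$, with positive integer charges and total charge N. Then the operators $\mathrm{Tr}\,X^i$ and $\mathrm{Tr}\,X^iX^j$ cannot all be polynomials in N and densities $\sum_s\int f_s\psi_s^\dagger\psi_s$ with smooth $f_s$.*

*Proof.* Since $\mathcal H_1\ne0$, some field has charge one. On states with two quanta of this field, the traces would be smooth functions of $(x_1,x_2)\in\mathbb R^{18}$. Their joint spectral measure would be carried by a smooth image of $\mathbb R^{18}$.

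For $2\times2$ matrices, however, these traces amount to a vector in $\mathbb R^9$ and the Gram matrix of nine vectors in $\mathbb R^3$. This is a polynomial map on $\mathbb R^{36}$, of rank $9+27-3=33$ almost everywhere. The inverse image of a smooth image of $\mathbb R^{18}$ has measure zero, and supports no nonzero vector of $\mathcal H_2$. ∎

We turn to the opposite direction, expressing the field through strings. For one matrix, exact bosonization rules are known [14].

Represent states as polynomials in the creation operators $\zeta^\mu_{ab}=A^{\mu\dagger}_{ba}$. Introduce mutually noncommuting letters $\xi_\mu$, of the same parity as $\zeta^\mu$, and put $\zeta=\sum_\mu\xi_\mu\zeta^\mu$. The closed and open string variables are the coefficients of the words in $\xi$ in the formal series

$$
t=\sum_{k\ge1}\frac1k\mathrm{Tr}\,\zeta^k,\qquad
o^{rs}=\sum_{k\ge1}\ \sum_{c_1,\dots,c_k\le N}\zeta_{N+r,c_1}\zeta_{c_1c_2}\cdots\zeta_{c_k,N+s}.
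$$

In t, words are identified under graded cyclic permutations. By the fundamental theorem for matrices, vectors and covectors [13], polynomials in these variables are dense in $\mathcal F_N$. Denote the hook variables by $\alpha=\zeta_{11}$, $u_r=\zeta_{r+1,1}$ and $v_s=\zeta_{1,s+1}$.

**Proposition 4.** *On $\mathcal F_{N+1}$, the operator $\phi^-/\sqrt{N+1}$ is the substitution*

$$
\begin{aligned}
t&\mapsto t-\log(1-\alpha-o^{11}),\\
o^{rs}&\mapsto o^{r+1,s+1}+(u_r+o^{r+1,1})\,(1-\alpha-o^{11})^{-1}\,(v_s+o^{1,s+1}).
\end{aligned} \tag{17}
$$

*Proof.* By (3) we only have to rewrite each variable with the index $N+1$ regarded as the first free end. Each variable is a sum over walks on the indices. An open walk either avoids $N+1$, or arrives there, returns any number of times, and leaves. A return is either a direct step $\alpha$ or an excursion $o^{11}$ through $\{1,\dots,N\}$. This gives the second line.

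A closed walk of length k with $m\ge1$ visits to $N+1$ may be started at one of these visits. This replaces its weight $1/k$ by $1/m$. Such walks contribute $(\alpha+o^{11})^m/m$, which gives the first line. ∎

The rule (17) does not contain N, and by construction it respects the finite N trace relations. Its component between physical states is found by setting $u=v=o=0$. With $t_w=\mathrm{Tr}\,w(\zeta)$ for a cyclic word w, it is the vertex operator

$$
\exp\sum_w w(\alpha)\frac{\partial}{\partial t_w}.
$$

Equations (15) and (17) are the two halves of a Mandelstam correspondence for the matrix model.

## 4. Exact Schrödinger equation and the large N limit

In units $g_s=\ell_s=1$, the Hamiltonian is $H=T+V+Y$, with

$$
T=\tfrac12\mathrm{Tr}\,P^iP^i,\qquad V=-\tfrac14\mathrm{Tr}[X^i,X^j]^2,\qquad
Y=-\gamma^i_{\alpha\beta}\mathrm{Tr}\,X^i\theta^\alpha\theta^\beta . \tag{18}
$$

The $\gamma^i$ are the real, symmetric, traceless Spin(9) gamma matrices.

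The kernels of [4] are made from scalar products of columns. In our formalism these are

$$
Z\cdot Z'\equiv(ZZ')_{NN}=zz'+\langle\phi^+,Z_{21}Z'_{12}\phi^-\rangle , \tag{19}
$$

where the last term acts on the other $N-1$ branes. In particular $X^i\cdot X^j$ is the quantity called $\bar z^i\cdot z^j$ there. Put

$$
W=(X^i\cdot X^j)^2-(X^i\cdot X^j)(X^j\cdot X^i),
$$

and apply (12). The double traces cancel in W, and they vanish in the fermionic term because $\gamma^i_{\alpha\beta}\mathrm{Tr}\,\theta^\alpha\theta^\beta=0$. We find, for every N,

$$
i\partial_t|\Psi\rangle=\Big[\tfrac12\langle\phi^+,P^i\cdot P^i\,\phi^-\rangle-(N+1)\big\langle\phi^+,\big(\tfrac12W+\gamma^i_{\alpha\beta}\,x^i\,\theta^\alpha\cdot\theta^\beta\big)\phi^-\big\rangle\Big]|\Psi\rangle . \tag{20}
$$

The W term agrees with Yoneya's finite N formula for V. The supercharges are linear combinations of

$$
\mathrm{Tr}\,P^i\theta^\alpha=\langle\phi^+,P^i\cdot\theta^\alpha\phi^-\rangle,\qquad
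\mathrm{Tr}\,[X^i,X^j]\theta^\alpha=(N+1)\langle\phi^+,(X^i\cdot X^j-X^j\cdot X^i)\,\theta^\alpha_{11}\phi^-\rangle .
$$

### The terms dropped at large N

The large N equation of [4] differs from the bosonic part of (20) in two places. It has N in place of $N+1$. Its kinetic kernel is $-\partial_{\bar z^i}\cdot\partial_{z^i}=P^i\cdot P^i-\frac34p^ip^i$, because the diagonal entry is real. From now on we remove the center of mass, so that the matrices are traceless. By (12), the dropped terms are

$$
\Delta=\frac{\tfrac34T+V}{N+1}.
$$

The fermions are suppressed in [4]. If the same replacement $N+1\to N$ is made in their term, the Hamiltonian becomes

$$
H'=\frac N{N+1}\Big[\Big(1+\frac1{4N}\Big)T+V+Y\Big].
$$

**Theorem 5.** *For $N\ge2$, as quadratic forms on physical states,*

$$
\Delta\ge\tfrac94(N-1)N^{1/3},\qquad H'\ge\tfrac14(N-1)N^{1/3}. \tag{21}
$$

*Proof.* We begin with the zero-point energy argument of Simon [15]. Fix $X^i$, with eigenvalues $\lambda_1\le\dots\le\lambda_N$. For each $j\ne i$, the off-diagonal entries of $X^j$ are harmonic oscillators, so that

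$$
\tfrac1{32}\mathrm{Tr}(P^j)^2-\tfrac14\mathrm{Tr}[X^i,X^j]^2\ge\frac1{8\sqrt2}\sum_{a\ne b}|\lambda_a-\lambda_b|\qquad(\text{no sum on }i,j).
$$

Summing over the ordered pairs $(i,j)$ gives $\frac34T+V\ge\sum_{i=1}^9h(X^i)$, where

$$
h=\tfrac18\mathrm{Tr}\,P^2+\frac1{\sqrt2}\sum_{a\ne b}|\lambda_a-\lambda_b| .
$$

Let $\Xi(X)$ be the traceless matrix with the eigenvectors of X and the eigenvalues $2a-N-1$. As a vector field on the space of matrices, it satisfies

$$
|\Xi|^2=\nu\equiv\frac{N(N^2-1)}3=\sum_{a\ne b}|a-b|,\qquad
\operatorname{div}\Xi=2\sum_{a\ne b}\frac{|a-b|}{|\lambda_a-\lambda_b|}.
$$

It is bounded, and smooth outside a set of codimension three, so we may integrate by parts in $\|(\nabla+\tau\Xi)\Psi\|^2\ge0$. This gives $\mathrm{Tr}\,P^2\ge\tau\operatorname{div}\Xi-\tau^2\nu$.

Choose $\tau=\sqrt2N^{-1/3}$. Apply the inequality of arithmetic and geometric means to each pair $(a,b)$, and then use $|a-b|\le N$:

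$$
h\ge N^{-1/6}\sum_{a\ne b}|a-b|^{1/2}-\tfrac14N^{-2/3}\nu\ge\tfrac34N^{-2/3}\nu .
$$

Hence $\frac34T+V\ge\frac94(N^2-1)N^{1/3}$, which is the first bound.

On singlets H is a sum of squares of supercharges, so $H\ge0$. A dilation of X then shows that $\kappa T+\kappa^{-1}V+Y\ge0$ for every $\kappa>0$. Subtracting this operator with $\kappa=1+1/(8N)$ from the bracket in $H'$, we obtain

$$
H'\ge\frac N{N+1}\,\frac{T+V}{8N+1}\ge\frac{9N}{4(8N+1)}(N-1)N^{1/3}.
$$

Since $9N\ge8N+1$, the second bound follows. ∎

The true spectrum is $[0,\infty)$ [16], and the states relevant to M-theory have energies of order $1/N$ [2]. The operator $H'$ has none of them. Its coefficients are correct up to relative errors of order $1/N$, but these spoil the cancellation of zero-point energies. One could restore the cancellation by retuning the coefficient of Y. Equation (20) needs no tuning and is equally simple.

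### The R-matrix at large N

The exchange operator does admit a uniform approximation. Let $\mathbf J^2$ be the SU(2) Casimir operator of (7), with eigenvalues $j(j+1)$.

**Proposition 6.** *For every $N\ge1$,*

$$
\big\|R(N)-\sigma\,e^{-\mathbf J^2/N}\,\Pi\big\|\le\frac1N . \tag{22}
$$

*Proof.* Put $\rho_j=\prod_{m=1}^j\frac{N-m}{N+m}$ and $y=j(j+1)/N$. We must show that $|e^{-y}-\rho_j|\le1/N$. For $j\ge N$ we have $\rho_j=0$. For $j<N$,

$$
\rho_j=e^{-y-\delta},\qquad \delta=2\sum_{m=1}^j\Big(\operatorname{artanh}\frac mN-\frac mN\Big)\ge0 .
$$

Thus $0\le\rho_j\le e^{-y}$ for all j. If $j>N/2$, then $e^{-y}\le e^{-(N+2)/4}\le1/N$. If $j\le N/2$, use $\operatorname{artanh}x-x\le4x^3/9$ for $0\le x\le\frac12$. It gives $\delta\le2y^2/(9N)$, and so

$$
e^{-y}-\rho_j\le\frac{2y^2e^{-y}}{9N}\le\frac1N. \qquad ∎
$$

At fixed j, both $R(N)$ and $S(N)$ tend to the ordinary interchange $\sigma$. The continuous nature of the statistics survives in the channels with j of order $\sqrt N$, as a Gaussian damping of the interchange.

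## 5. Conclusion

Continuous gauge statistics is compatible with associative field operators. Their algebra is (9), and its unique Fock representation contains the singlet Hilbert spaces of all ranks as the null space of one bilinear. This answers the first fundamental question of [4]. The price is the presence of auxiliary states in which some strings have free ends. These same states make the general trace formula (15) possible.

Two of the aims of [4] are not reached here. (i) The formalism remains in the light-cone frame and has no anti-D0 branes, so eleven-dimensional covariance is still open. (ii) Our bosonization is in terms of the string variables of the gauge theory. Deriving supergravity or ten-dimensional closed string field theory from it would require dynamical control of (20), uniformly in N, at energies of order $1/N$.
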